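\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Xb}{\overline{\mathcal X}}
\newcommand{\Yb}{\overline{\mathcal Y}}
\newcommand{\D}{\mathcal D}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
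\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Weil-\'etale cohomology via rational periods]{Weil-\'etale cohomology of regular arithmetic schemes via rational periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Morin14} Morin attached Weil-\'etale complexes to every regular scheme proper over $\Spec(\bz)$ whose \'etale motivic cohomology is finitely generated in a certain range. We give a shorter proof of his theorem. We describe the Weil-\'etale complex as the universal perfect complex in which the classes of $\Ext^*(\bq,\bz)$ with rational periods become zero. This description needs arithmetic duality only up to groups of finite exponent, so real places require no separate construction. Higher class field theory is replaced by the Chebotarev density theorem, and the comparison with Lichtenbaum's complex for number rings is reduced to a computation with Hecke characters.
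\end{abstract}

\maketitle

\section{Introduction}

According to Lichtenbaum \cite{Li09}, the order and the leading coefficient at $s=0$ of the zeta function of an arithmetic scheme should be Euler characteristics of finitely generated Weil-\'etale cohomology groups. He defined such groups for varieties over finite fields \cite{Li05} and, in degrees at most $3$, for number rings \cite{Li09}. Morin \cite{Morin14} defined them for any connected regular scheme $\X$ of dimension $d$, proper over $\Spec(\bz)$, which satisfies the following conjecture. Here $\bz(d)$ is Bloch's cycle complex.

\begin{conj}[Lichtenbaum]\label{conjL}
The group $H^i(\X_{et},\bz(d))$ is finitely generated whenever $0\leq i\leq 2d$.
\end{conj}

Put $\X_\infty=\X(\bc)/G_\br$. The Artin--Verdier topos $\Xb_{et}$ is the union of an open and a closed part,
$$\varphi:\X_{et}\longrightarrow\Xb_{et}\longleftarrow Sh(\X_\infty):u_\infty,$$
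and the Weil-\'etale topos at infinity is $\X_{\infty,W}=B_\br\times Sh(\X_\infty)$; see \cite[Sections 4 and 6]{FM12}. The purpose of this paper is to give a simpler proof of the following result, which is \cite[Theorem 1.3]{Morin14}.

\begin{thm}[Morin]\label{main}
To every regular scheme $\X$ proper over $\Spec(\bz)$ whose connected components satisfy Conjecture \ref{conjL} one can attach complexes $\RG_W(\Xb,\bz)$ and $\RG_{W,c}(\X,\bz)$ with the following properties.
\begin{enumerate}
\item For $\X$ of pure dimension $d$ one has an exact triangle
\begin{equation}\label{triangle}
\RHom(\tau_{\geq0}\RG(\X,\bq(d)),\bq[-2d-2])\xrightarrow{\alpha_\X}\RG(\Xb_{et},\bz)\xrightarrow{q_\X}\RG_W(\Xb,\bz).
\end{equation}
\item The assignment $\X\mapsto\RG_W(\Xb,\bz)$ is a contravariant functor.
\item Exactly one morphism $i_\infty^*$ makes the square
$$\begin{CD}
\RG(\Xb_{et},\bz)@>{q_\X}>>\RG_W(\Xb,\bz)\\
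@V{u_\infty^*}VV @VV{i_\infty^*}V\\
\RG(\X_\infty,\bz)@>>>\RG(\X_{\infty,W},\bz)
\end{CD}$$
commute, and $\RG_{W,c}(\X,\bz)$ is its mapping fibre.
\item The groups $H^i_W(\Xb,\bz)$ and $H^i_{W,c}(\X,\bz)$ are finitely generated, and almost all of them vanish.
\item For all primes $l$ and all $i$ one has canonically $H^i_W(\Xb,\bz)\otimes\bz_l\simeq H^i(\Xb_{et},\bz_l)$.
\item In characteristic $p$, the cohomology $\RG(\X_W,\bz)$ of the Weil-\'etale topos of \cite{Li05} is canonically isomorphic to $\RG_W(\Xb,\bz)$, and Geisser's triangle \cite[Corollary 5.2]{Ge04W} for the sheaf $\bz$ is isomorphic to \eqref{triangle}.
\item For $\X=\Spec(\OF)$ with $F$ a totally imaginary number field, $\RG_W(\Xb,\bz)$ is canonically isomorphic to the truncation $\tau_{\leq3}\RG(\Xb_W,\bz)$ of the complex of \cite{Li09}.
\end{enumerate}
\end{thm}

The proof is given in \ref{def-W}, \ref{perfect}, \ref{functor}, \ref{ladic}, \ref{charp}, \ref{numberrings}, \ref{infinity} and \ref{def-Wc}. Morin's statement also mentions, as a special case, a class $\mathcal L(\bz)$ of schemes for which he verifies Conjecture \ref{conjL} in an appendix. We do not revisit that verification, nor his applications of the theorem to zeta values.

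The idea is the following. The trace map of ordinary \'etale cohomology takes values in $T=H^3(\Spec(\bz)_{et},\Gm)=\bq/\frac12\bz$. Hence a class in $\Ext^i_{\Xb_{et}}(\bq,\bz)$ and a class in $H^{2d+2-i}(\X_{et},\bz(d))$ have a \emph{period} in $\Hom(\bq,T)$, a copy of the finite ad\`eles. Call the first class \emph{rational} if all its periods lie in $\bq$. Then $\RG_W(\Xb,\bz)$ is obtained from $\RG(\Xb_{et},\bz)$ by killing the rational classes, and it is universal among perfect complexes in which they die. Assertions (2), (3), (6) and (7) follow from this property, once one has checked that certain classes are rational or zero.

This removes the following parts of the proof in \cite{Morin14}.
\begin{itemize}
\item There $\alpha_\X$ is constructed twice, the second time through a comparison map from compactly supported to Artin--Verdier cohomology, which is built from the periodicity of equivariant Tate cohomology. Since $\Ext^*(\bq,-)$ ignores groups of finite exponent, one construction suffices here and that map is not needed.
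\item The class field theory of Kato--Saito and Wiesend is used there to compute the group $H^{2d+1}(\X_{et},\bz(d))$, and again for (6). We only use that Frobenius elements are dense.
\item Functoriality rests there on a compatibility of morphisms of complexes, and is obtained when the relative dimension is nonnegative or a stronger form of Conjecture \ref{conjL} holds. Here it follows, for all morphisms, from the projection formula.
\item The proof of (7) relies there on the complexes of \'etale sheaves and the acyclicity theorem of \cite{Morin11}. We observe instead that Lichtenbaum's own computation yields a two-term complex of characters whose torsion subcomplex computes \'etale cohomology.
\end{itemize}
Two deep theorems remain, as in \cite{Morin14}: Geisser's duality with finite coefficients \cite{Ge10} and Deligne's theorem on weights \cite{De80}. For (6) and (7) we also use the computations in \cite{Ge04W} and \cite{Li09} of the objects being compared, and classical class field theory. No result of \cite{Morin14} is used.

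Several ideas do come from \cite{Morin14}: the definition by a cone, the uniqueness argument in Lemma \ref{universal}, the deduction of (5), and the use of weights for (3). Morin also notes, in order to remove a choice in his Proposition 2.8, that morphisms from $\bq$-vector spaces do not see the real places. His construction was in turn suggested by \cite{Burns}, \cite{Ge04W} and \cite{Morin11}, and the underlying algebra is close to that of the nearly perfect complexes of \cite{CKPS}. Flach and Morin \cite{FM18} extended the construction to all weights, treating the real places by a duality theorem on $\Xb_{et}$, and Beshenov \cite{Be20} extended it to singular schemes in negative weights. Lichtenbaum \cite{Li17} defines Weil-\'etale groups directly by duality, but only up to $2$-torsion. In Theorem \ref{main} the $2$-torsion is retained.

\vspace{0.4cm}

{\bf Notations.} The letters $\X$ and $\Y$ denote regular schemes proper over $\Spec(\bz)$. All constructions are additive for disjoint unions, so \emph{we assume that $\X$ is connected, of dimension $d$}. We write $\RG(\X,\bq(d))$ for Zariski hypercohomology and $G_k$ for the absolute Galois group of a field $k$. The derived category of abelian groups is $\D$, and $C\in\D$ is \emph{perfect} if $\bigoplus_iH^i(C)$ is finitely generated. For an abelian group $B$, the kernel and cokernel of multiplication by $n$ are $B[n]$ and $B/n$. The Pontryagin dual is $B^D$. An \emph{isogeny} is a homomorphism whose kernel and cokernel have finite exponent. If two of $f$, $g$ and $g\circ f$ are isogenies, so is the third.

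A normal noetherian scheme $S$ has $H^1(S_{et},\bz)=0$ and $H^i(S_{et},\bq)=0$ for $i>0$. Hence the Bockstein map
$$\beta:H^{i-1}(S_{et},\bq/\bz)\longrightarrow H^i(S_{et},\bz)$$
is bijective for $i\geq2$.

\tableofcontents

\section{Weil-\'etale cohomology}

\subsection{Morphisms from $\bq$-vector spaces}

For $C\in\D$ consider the $\bq$-vector spaces
$$V^i(C):=\Hom_\D(\bq,C[i]).$$
An element $v\in V^i(C)$ induces a homomorphism $r\mapsto v(r)$ from $\bq$ to $H^i(C)$, and a two-term free resolution of $\bq$ gives an exact sequence
\begin{equation}\label{uct}
0\to\Ext(\bq,H^{i-1}(C))\to V^i(C)\to\Hom(\bq,H^i(C))\to0.
\end{equation}
The functors $\Hom(\bq,-)$ and $\Ext(\bq,-)$ vanish on groups of finite exponent, so they turn isogenies into isomorphisms. The second one also vanishes on divisible groups.

We regard a graded $\bq$-vector space $E$ as a complex with zero differential. Then
\begin{equation}\label{adj}
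\Hom_\D(E,C)=\prod_i\Hom_\bq(E^i,V^i(C)),
\end{equation}
because $E$ is a direct sum of shifts of $\bq$. In particular a graded subspace $E\subseteq V^*(C)$ determines a morphism $E\to C$.

\begin{lem}\label{universal}
Let $E\subseteq V^*(C)$ be a graded subspace and let $E\to C\xrightarrow{q}W$ be an exact triangle on the corresponding morphism. Assume that $W$ is perfect. A morphism $g$ from $C$ to a perfect complex $P$ factors through $q$ if and only if $V^*(g)$ vanishes on $E$, and the factorization is then unique.
\end{lem}

\begin{proof}
In the exact sequence
$$\Hom_\D(E[1],P)\to\Hom_\D(W,P)\to\Hom_\D(C,P)\to\Hom_\D(E,P)$$
the first group is divisible and the second is finitely generated, so the first arrow is zero. Now apply \eqref{adj} to the last group.
\end{proof}

\subsection{Duality up to isogeny}

Put $\bz^c_\X=\bz(d)[2d]$ and
$$A_j(\X):=H^{-j}(\X_{et},\bz^c_\X)=H^{2d-j}(\X_{et},\bz(d)).$$
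Conjecture \ref{conjL} says that $A_j(\X)$ is finitely generated for $0\leq j\leq 2d$. We first recall what we need about the cycle complex. The Beilinson--Lichtenbaum conjecture, which is assumed in \cite[Section 7]{Ge10}, is now a theorem \cite{Vo11}.

One has $A_j(\X)\otimes\bq=H^{2d-j}(\X,\bq(d))$ by \cite[Proposition 3.6]{Ge04D}, and this group is zero for $j<0$ by \cite[Proposition 2.1]{Ge10}. For $f:\X\to\Y$, the push-forward of cycles induces a morphism $Rf_*\bz^c_\X\to\bz^c_\Y$, compatible with composition \cite[Corollary 7.2(b)]{Ge10}, and hence maps $f_*:A_j(\X)\to A_j(\Y)$. The complex $\bz^c$ is $\bz$ on the spectrum of a finite field and $\Gm[1]$ on the spectrum of a number ring \cite[Lemma 7.4]{Ge10}.

The local invariants identify $H^3(\Spec(\bz)_{et},\Gm)$ with the cokernel $T=\bq/\frac12\bz$ of $\Br(\br)\to\bq/\bz$ \cite[II.2.1]{Milne}. Pushing forward to $\Spec(\bz)$ therefore defines $\tr:H^2(\X_{et},\bz^c_\X)\to T$, and for every sheaf $\mathcal F$ a pairing
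\begin{equation}\label{pairing}
H^i(\X_{et},\mathcal F)\times\Ext^{2-i}_\X(\mathcal F,\bz^c_\X)\to T,\qquad\langle x,a\rangle=\tr(a\circ x).
\end{equation}
For $\mathcal F=\bz$ the second group is $A_{i-2}(\X)$. Adjunction and the transitivity of push-forward give the projection formula
\begin{equation}\label{projection}
\langle f^*y,a\rangle=\langle y,f_*a\rangle\qquad(y\in H^i(\Y_{et},\bz),\ a\in A_{i-2}(\X)).
\end{equation}
For finite fields and number rings, push-forward along a finite extension is corestriction, which preserves invariants. So in these cases $\tr$ is the classical trace, reduced modulo $\frac12\bz$. Explicitly, up to global signs which play no role:
\begin{itemize}
\item[(T1)] If $\X=\Spec(k)$ with $k$ finite and $\chi\in H^1(G_k,\bq/\bz)$, then $\langle\beta\chi,1\rangle=\pm\chi(\Fr_k)$.
\item[(T2)] If $\X=\Spec(\OF)$ and $v$ is a finite place, then $\tr$ induces $\pm\inv_v$ on $H^3_v(\X_{et},\Gm)=\Br(F_v)$.
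\end{itemize}

Let $\Lambda$ be a finite cyclic group and $s:\X\to\Spec(\bz)$ the structure map. Put $\hat H^i_c(\X,\Lambda)=\hat H^i_c(\Spec(\bz),Rs_*\Lambda)$, where the right hand side is the cohomology with compact support of \cite[II.2]{Milne}; see also \cite[Section 2]{GS18}. We use three properties.
\begin{itemize}
\item[(D1)] There is a long exact sequence, whose Tate cohomology groups are killed by $2$:
$$\cdots\to\hat H^i_c(\X,\Lambda)\to H^i(\X_{et},\Lambda)\to\hat H^i(G_\br,\RG(\X(\bc),\Lambda))\to\cdots.$$
\item[(D2)] One has $\hat H^i_c(\X,\Lambda)=0$ for $i>2d+1$.
\item[(D3)] There is a perfect pairing of finite groups $\hat H^i_c(\X,\Lambda)\times\Ext_\X^{2-i}(\Lambda,\bz^c_\X)\to\bq/\bz$, natural in $\Lambda$, whose reduction modulo $\frac12\bz$ is induced by \eqref{pairing}.
\end{itemize}
Property (D1) is the definition, combined with Artin's comparison theorem. For flat $\X$, (D2) holds because $R^ms_*\Lambda=0$ for $m>2d-2$ and $\hat H^i_c(\Spec(\bz),-)$ vanishes on constructible sheaves for $i>3$ \cite[II.3.1]{Milne}. Over a finite field it is the usual bound on cohomological dimension. Property (D3) is Geisser's theorem \cite[Theorem 7.8]{Ge10}. His pairing is defined by the same push-forward as \eqref{pairing}, with values in $\hat H^3_c(\Spec(\bz),\Gm)=\bq/\bz$.

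\begin{prop}\label{duality}
Assume that $\X$ satisfies Conjecture \ref{conjL}. For $2\leq i\leq 2d+2$ the map
$$\rho^i:H^i(\X_{et},\bz)\longrightarrow\Hom(A_{i-2}(\X),T)$$
defined by \eqref{pairing} is an isogeny. For $i>2d+2$ the group $H^i(\X_{et},\bz)$ has finite exponent.
\end{prop}

\begin{proof}
Put $j=i-2$, $A_j=A_j(\X)$, $\Lambda_n=\frac1n\bz/\bz$ and $M=\varinjlim_n\hat H_c^{j+1}(\X,\Lambda_n)$. By (D1) the composite
\begin{equation}\label{isog}
M\longrightarrow H^{j+1}(\X_{et},\bq/\bz)\xrightarrow{\ \beta\ }H^i(\X_{et},\bz)
\end{equation}
is an isogeny. The last assertion thus follows from (D2).

Let $0\leq j\leq2d$. The sequence $0\to\bz\to\frac1n\bz\to\Lambda_n\to0$ gives
$$0\to A_j/n\to\Ext_\X^{1-j}(\Lambda_n,\bz_\X^c)\to A_{j-1}[n]\to0.$$
We dualize by (D3) and pass to the direct limit. As $A_j$ is finitely generated, the result is
$$0\to\varinjlim_n\,(A_{j-1}[n])^D\to M\xrightarrow{\ \theta\ }\Hom(A_j,\bq/\bz)\to0,$$
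where the transition maps on the left are dual to $m:A_{j-1}[mn]\to A_{j-1}[n]$. Up to sign, $\theta$ followed by the isogeny $\Hom(A_j,\bq/\bz)\to\Hom(A_j,T)$ equals \eqref{isog} followed by $\rho^i$. Hence the cokernel of $\rho^i$ has finite exponent. If $j\geq1$ then $A_{j-1}$ is finitely generated, so the direct limit on the left is zero and $\rho^i$ is an isogeny.

It remains to bound the kernel of $\rho^2$. Let $\chi\in H^1(\X_{et},\bq/\bz)$ satisfy $\rho^2(\beta\chi)=0$. Applying \eqref{projection} and (T1) to the inclusion of a closed point $x$, we find $2\chi(\Fr_x)=0$. By the Chebotarev density theorem \cite[Theorem 7]{Se65}, the elements $\Fr_x$ generate a dense subgroup of $\pi_1(\X)^{ab}$ (this is clear for $d=0$). Thus $2\chi=0$.
\end{proof}

\subsection{The Artin--Verdier topos}

Let $\epsilon$ and $\pi$ be the natural morphisms from the topos of $G_\br$-equivariant sheaves on $\X(\bc)$ to $\X_{et}$ and to $Sh(\X_\infty)$ respectively. The topos $\Xb_{et}$ is obtained by glueing $\X_{et}$ and $Sh(\X_\infty)$ along the functor $u_\infty^*\varphi_*=\pi_*\epsilon^*$ \cite[Section 4]{FM12}. The compact manifold $\X(\bc)$ is a finite $G_\br$-CW complex of dimension at most $2d-2$, so $\X_\infty$ is a finite CW complex of the same dimension.

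\begin{lem}\label{AV}
For every abelian group $\Lambda$ the following square is homotopy cartesian:
\begin{equation}\label{square}
\begin{CD}
\RG(\Xb_{et},\Lambda)@>{\varphi^*}>>\RG(\X_{et},\Lambda)\\
@V{u_\infty^*}VV @VV{\epsilon^*}V\\
\RG(\X_\infty,\Lambda)@>{\pi^*}>>\RG(G_\br,\RG(\X(\bc),\Lambda)).
\end{CD}
\end{equation}
The maps $H^i(\varphi^*)$ are isogenies, and they are bijective if $\X(\br)=\emptyset$. For $n\geq1$ the groups $H^i(\Xb_{et},\bz/n)$ are finite, and they vanish for $i>2d+1$.
\end{lem}

\begin{proof}
The stalk of $R^m\pi_*\mathcal F$ at the orbit of $x$ is $H^m(G_x,\mathcal F_x)$, where $G_x$ is the stabilizer. Let $I$ be an injective sheaf on $\X_{et}$. Over $\X[1/2]$ it is a direct summand of $h_*h^*I$, where $h$ is the \'etale double cover obtained by adjoining $\sqrt{-1}$. Its stalk at a real point is therefore a summand of an induced $G_\br$-module. So $\epsilon^*I$ is $\pi_*$-acyclic, and $u_\infty^*R\varphi_*\Lambda=R\pi_*\Lambda$. The morphisms
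$$\Lambda\to u_{\infty*}u_\infty^*\Lambda\qquad\text{and}\qquad R\varphi_*\Lambda\to u_{\infty*}u_\infty^*R\varphi_*\Lambda$$
have the same fibre $\varphi_!\Lambda$. Taking global sections gives the first assertion.

It follows that the cone of $\varphi^*$ is $\RG(\X_\infty,\tau_{\geq1}R\pi_*\Lambda)$. For $m\geq1$ the sheaf $R^m\pi_*\Lambda$ is killed by $2$ and supported on $\X(\br)$, whence the second assertion.

Take $\Lambda=\bz/n$. By (D1) and (D3), the three other corners of \eqref{square} have finite cohomology groups, hence so does the first. In degrees greater than $2d-2$ the lower left corner is acyclic and the lower right corner agrees with Tate cohomology. By (D1) and (D2), $H^i(\epsilon^*)$ is then surjective for $i=2d+1$ and bijective for $i>2d+1$. The Mayer--Vietoris sequence of \eqref{square} gives the vanishing.
\end{proof}

\subsection{The morphism $\alpha_\X$}

From now on $\X$ and $\Y$ satisfy Conjecture \ref{conjL}. We put $V^i(\X)=V^i(\RG(\Xb_{et},\bz))$, and we pair $H^i(\Xb_{et},\bz)$ with $A_{i-2}(\X)$ through $\varphi^*$. We regard $\bq$ as a subspace of $\Hom(\bq,T)$ by sending $\lambda$ to the map $r\mapsto r\lambda$.

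\begin{defn}
Let $i\geq2$. The \emph{period} of $v\in V^i(\X)$ along $a\in A_{i-2}(\X)$ is the element $r\mapsto\langle v(r),a\rangle$ of $\Hom(\bq,T)$. The class $v$ is \emph{rational} if all its periods lie in $\bq$. We denote by $E^i(\X)\subseteq V^i(\X)$ the subspace of rational classes, and we put $E^i(\X)=0$ for $i<2$.
\end{defn}

\begin{thm}\label{alpha}
The periods give an isomorphism $E^i(\X)\simeq\Hom(A_{i-2}(\X),\bq)$ for $2\leq i\leq2d+2$, and $E^i(\X)=0$ for all other $i$. Hence there is a canonical isomorphism
$$E(\X)\simeq\RHom(\tau_{\geq0}\RG(\X,\bq(d)),\bq[-2d-2]).$$
\end{thm}

\begin{proof}
Let $i\geq2$. If $A$ is finitely generated, $\Hom(A,T)$ is the sum of a divisible group and a finite group. Lemma \ref{AV}, Proposition \ref{duality} and the vanishing of $H^1(\X_{et},\bz)$ therefore show that $\Ext(\bq,H^{i-1}(\Xb_{et},\bz))=0$. By \eqref{uct} and the same two results, $V^i(\X)=0$ for $i>2d+2$, while for $i\leq 2d+2$ the periods give
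$$V^i(\X)\simeq\Hom(\bq,\Hom(A_{i-2}(\X),T))=\Hom(A_{i-2}(\X),\Hom(\bq,T)).$$
This proves the first assertion. The second follows because $A_{i-2}(\X)\otimes\bq=H^{2d+2-i}(\X,\bq(d))$ vanishes for $i<2$, and a complex of vector spaces is canonically isomorphic to its cohomology in the derived category.
\end{proof}

We define $\alpha_\X:E(\X)\to\RG(\Xb_{et},\bz)$ to be the morphism which corresponds under \eqref{adj} to the inclusion $E(\X)\subseteq V^*(\X)$. It is characterized by the formula
\begin{equation}\label{formula}
\langle H^i(\alpha_\X)(\lambda),a\rangle=\lambda(a)\bmod\tfrac12\bz\qquad(\lambda\in\Hom(A_{i-2}(\X),\bq),\ 2\leq i\leq 2d+2).
\end{equation}
The morphism of \cite[Proposition 2.8]{Morin14} satisfies the same formula, so the complexes below are those of \cite{Morin14}.

\subsection{The complex $\RG_W(\Xb,\bz)$}

\begin{defn}\label{def-W}
The \emph{Weil-\'etale complex} $\RG_W(\Xb,\bz)$ is a cone of $\alpha_\X$. By Theorem \ref{alpha} it sits in an exact triangle \eqref{triangle}. Its cohomology groups are denoted by $H^i_W(\Xb,\bz)$.
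\end{defn}

\begin{prop}\label{perfect}
The groups $H^i_W(\Xb,\bz)$ are finitely generated, and zero unless $0\leq i\leq2d+1$.
\end{prop}

\begin{proof}
The group $H^i_W(\Xb,\bz)$ is an extension of $\ker H^{i+1}(\alpha_\X)$ by $\operatorname{coker}H^i(\alpha_\X)$. By \eqref{formula}, for $2\leq i\leq2d+2$ the map $H^i(\alpha_\X)$ followed by the isogeny $\rho^i\circ\varphi^*$ is the natural map
$$\Hom(A_{i-2}(\X),\bq)\longrightarrow\Hom(A_{i-2}(\X),T),$$
which has finitely generated kernel and finite cokernel. So the kernel of $H^i(\alpha_\X)$ is finitely generated and its cokernel has finite exponent. For all other $i$ the kernel is zero. The cokernel is then $H^i(\Xb_{et},\bz)$, which is $0$ for $i<0$, is $\bz$ for $i=0$, and has finite exponent for $i=1$ and $i>2d+2$.

Thus for every $i\geq1$ there is an $n$ such that $\operatorname{coker}H^i(\alpha_\X)$ is a quotient of
$$H^i(\Xb_{et},\bz)/n\subseteq H^i(\Xb_{et},\bz/n).$$
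By Lemma \ref{AV} it is finite, and zero for $i>2d+1$.
\end{proof}

Lemma \ref{universal} now applies to $q_\X$. In particular the pair $(\RG_W(\Xb,\bz),q_\X)$ is unique up to a unique isomorphism.

\begin{thm}\label{functor}
For every morphism $f:\X\to\Y$ there is a unique $f_W^*:\RG_W(\Yb,\bz)\to\RG_W(\Xb,\bz)$ with $f_W^*\circ q_\Y=q_\X\circ f^*$. These maps respect identities and composition, and $(f^*,f_W^*)$ extends to a morphism of the triangles \eqref{triangle}.
\end{thm}

\begin{proof}
By \eqref{projection}, the period of $f^*v$ along $a$ is the period of $v$ along $f_*a$. So $f^*$ maps $E(\Y)$ to $E(\X)$, and by \eqref{adj} this map is compatible with $\alpha_\Y$ and $\alpha_\X$. Complete it to a morphism of triangles. The third map $f^*_W$ is unique by Lemma \ref{universal}, and uniqueness implies functoriality.
\end{proof}

\begin{cor}\label{ladic}
For every prime $l$ and every $i$ one has canonically $H^i_W(\Xb,\bz)\otimes\bz_l\simeq H^i(\Xb_{et},\bz_l)$.
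\end{cor}

\begin{proof}
Since $E(\X)\otimes^L\bz/l^\nu=0$, the morphism $q_\X$ induces compatible isomorphisms
$$\RG(\Xb_{et},\bz/l^\nu)\simeq\RG_W(\Xb,\bz)\otimes^L\bz/l^\nu.$$
The cohomology groups are finite, so their inverse limit over $\nu$ is $H^i(\Xb_{et},\bz_l)$. As $\RG_W(\Xb,\bz)$ is perfect, this limit is also $H^i_W(\Xb,\bz)\otimes\bz_l$.
\end{proof}

\subsection{Comparison with Lichtenbaum's cohomology over finite fields}

Here and in Section \ref{compact} we use the following consequence of \cite[Corollaire 3.3.9]{De80}.
\begin{itemize}
\item[(W)] If $Y$ is smooth and proper over $\bF_p$, $l\neq p$ and $m\geq1$, then $1$ is not an eigenvalue of Frobenius on $H^m(Y_{\overline\bF_p,et},\bq_l)$.
\end{itemize}
Let $\X$ have characteristic $p$. Then $\X$ is smooth over $\bF_p$ and $\Xb_{et}=\X_{et}$. Since $\RG(\X_{et},\bq)=\bq$, Geisser's triangle \cite[Corollary 5.2]{Ge04W} takes the form
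\begin{equation}\label{geisser}
\bq[-2]\xrightarrow{\ \delta\ }\RG(\X_{et},\bz)\longrightarrow\RG(\X_W,\bz).
\end{equation}
We view $\delta$ as an element of $V^2(\X)$. By \cite[Theorem 5.3]{Ge04W}, $\delta(r)$ is up to sign the pull-back of $\beta\chi_r$, where $\chi_r$ is the character of $G_{\bF_p}$ sending Frobenius to $r\bmod\bz$. (Working over a larger finite field only multiplies $\delta$ by a nonzero rational number.)

\begin{thm}\label{charp}
There is a unique isomorphism $\RG(\X_W,\bz)\simeq\RG_W(\Xb,\bz)$ compatible with the maps from $\RG(\X_{et},\bz)$. It is part of an isomorphism between the triangles \eqref{geisser} and \eqref{triangle}.
\end{thm}

\begin{proof}
By Lemma \ref{universal} it suffices to show that $\delta$ is a basis of $E(\X)$. By \eqref{projection} and (T1), its period along $a\in A_0(\X)$ is up to sign the image of $a$ in $A_0(\Spec(\bF_p))=\bz$. So $\delta$ is rational. It is nonzero, since its period along a closed point is up to sign the degree of that point.

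Fix $l\neq p$ and $2\leq i\leq 2d+2$. By Proposition \ref{duality} and Theorem \ref{alpha}, the dimension of $E^i(\X)$ is the corank of $H^{i-1}(\X_{et},\bq_l/\bz_l)$, that is, the dimension of $H^{i-1}(\X_{et},\bq_l)$. By (W), only $H^0(\X_{\overline\bF_p,et},\bq_l)$ contributes to the Hochschild--Serre spectral sequence. As $\X$ is connected, the dimension is $1$ for $i=2$ and $0$ for $i>2$.
\end{proof}

\subsection{Comparison with Lichtenbaum's cohomology for number rings}

Let $\X=\Spec(\OF)$ with $F$ totally imaginary. Then $A_0(\X)$ is the class group, $A_1(\X)=\OF^\times$ and $A_2(\X)=0$. So Conjecture \ref{conjL} holds and $E(\X)=\Hom(\OF^\times,\bq)[-3]$. By Lemma \ref{AV}, Proposition \ref{perfect} and \eqref{triangle}, the complex $\RG(\Xb_{et},\bz)=\RG(\X_{et},\bz)$ is acyclic in degrees greater than $3$.

Let $C^1$ be the group of id\`ele classes of norm one, and let $U_v$ be the maximal compact subgroup of $F_v^\times$. Restriction of characters gives a complex in degrees $2$ and $3$,
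$$N:=\Bigl[(C^1)^D\longrightarrow\bigoplus_{\text{all }v}U_v^D\Bigr].$$
Since $U_v$ is a circle for $v\mid\infty$ and is profinite otherwise, its torsion subcomplex is
$$N_{tor}=\Bigl[(C^1)^D_{tor}\longrightarrow\bigoplus_{v\nmid\infty}U_v^D\Bigr].$$

\begin{lem}\label{ideles}
There are canonical isomorphisms
$$\tau_{\leq3}\RG(\Xb_W,\bz)\simeq\bz\oplus N\qquad\text{and}\qquad\RG(\X_{et},\bz)\simeq\bz\oplus N_{tor}.$$
If $x\in H^3(\X_{et},\bz)$ is the class of $(\chi_v)\in\bigoplus_{v\nmid\infty}U_v^D$ and $u\in\OF^\times$, then $\langle x,u\rangle=\pm\sum_v\chi_v(u)$ in $T$.
\end{lem}

\begin{proof}
We begin with a general remark. Let $P$ be the mapping fibre of a map of complexes $B\to K$ with $\tau_{\leq1}B\simeq\bz$, $H^3(B)=0$ and $\tau_{\leq1}K\simeq0$. Then $\tau_{\leq3}P$ is the fibre of $\tau_{\leq2}B\to\tau_{\leq2}K$, because the fibre of $\tau_{\geq3}B\to\tau_{\geq3}K$ is acyclic in degrees at most $3$. Hence $\tau_{\leq3}P$ is an extension by $\bz$ of the complex $L=[H^2(B)\to H^2(K)]$ in degrees $2$ and $3$. Since $\Hom_\D(L,\bz[1])=\Hom_\D(L,\bz)=0$, the extension splits uniquely, and $\tau_{\leq3}P\simeq\bz\oplus L$. We apply this twice, with $P\to B$ the restriction to the generic point.

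For the Weil-\'etale topology, $B=\RG(W_F,\bz)$ is the cohomology of the Weil group and $K=\RG(\Xb_W,\tau_{\geq1}Rj_*\bz)$, where $j$ is the inclusion of the generic point. As in \cite{Li09}, these are direct limits over the finite levels of the Weil group. Lichtenbaum shows that $H^i(B)$ is $\bz$, $0$, $(C^1)^D$, $0$ for $i=0,1,2,3$ \cite[Theorem 3.6]{Li09}. He also shows that $j_*\bz=\bz$, that $R^1j_*\bz=0$, and that $H^2(K)=H^0(\Xb_W,R^2j_*\bz)$ is $\bigoplus_vU_v^D$, the map from $H^2(B)$ being restriction of characters (\cite[Section 5, proof of Theorem 5.10]{Li09}; see also \cite[proof of Proposition 3.7]{Chiu}). Thus $L=N$.

For the \'etale topology, $B=\RG(G_F,\bz)$. Class field theory gives $H^i(B)=\bz$, $0$, $(C^1)^D_{tor}$, $0$ for $i=0,1,2,3$ \cite[I.4.17]{Milne}. By localization, $K$ is the direct sum over finite $v$ of the complexes $\RG_v(\X_{et},\bz)[1]$, that is, of the cones of $\RG(G_{k(v)},\bz)\to\RG(G_{F_v},\bz)$. Such a cone is acyclic in degrees at most $1$. Its $H^2$ is the group of characters of finite order of $F_v^\times$ modulo the unramified ones, which is $U_v^D$. Thus $L=N_{tor}$.

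Finally, the localization sequence is natural for $u:\bz\to\Gm$. If $\tilde\chi_v\in H^1(G_{F_v},\bq/\bz)$ extends $\chi_v$, then (T2) gives $\langle x,u\rangle=\pm\sum_v\inv_v(u\cup\beta\tilde\chi_v)$. By \cite[XI, \S3, Proposition 2]{Se79} one has $\inv_v(u\cup\beta\tilde\chi_v)=\chi_v(u)$.
\end{proof}

Let $\iota:\RG(\Xb_{et},\bz)\to\tau_{\leq3}\RG(\Xb_W,\bz)$ be the morphism defined by the inclusion $N_{tor}\subseteq N$. On each term this inclusion is the inflation of characters from Galois groups to Weil groups.

\begin{thm}\label{numberrings}
The morphism $\iota$ factors uniquely through $q_\X$, and the resulting map $\RG_W(\Xb,\bz)\to\tau_{\leq3}\RG(\Xb_W,\bz)$ is an isomorphism.
\end{thm}

\begin{proof}
Put $U_\infty=\prod_{v\mid\infty}U_v$ and $U_f=\prod_{v\nmid\infty}U_v$. Since $U_\infty$ is a closed subgroup of $C^1$, the subcomplex
$$N':=\Bigl[(C^1/U_\infty)^D\longrightarrow\bigoplus_{v\nmid\infty}U_v^D\Bigr]$$
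is quasi-isomorphic to $N$. It contains $N_{tor}$, and we compute the quotient.

By Dirichlet's unit theorem, the archimedean id\`eles of norm one modulo $U_\infty$ form the vector space $\OF^\times\otimes\br$. Hence $C^1/U_\infty$ has the open subgroup of finite index
$$J=\bigl((\OF^\times\otimes\br)\times U_f\bigr)/\OF^\times.$$
A character of $J$ consists of a homomorphism $\lambda:\OF^\times\to\br$ and an element $(\chi_v)\in\bigoplus_{v\nmid\infty}U_v^D$ such that
\begin{equation}\label{hecke}
\lambda(u)+\sum_v\chi_v(u)=0\quad\text{in }\br/\bz\qquad\text{for all }u\in\OF^\times.
\end{equation}
The $\chi_v$ have finite order, so $\lambda$ takes values in $\bq$. Every $\lambda\in\Hom(\OF^\times,\bq)$ occurs. Indeed, by Proposition \ref{duality} and Lemma \ref{ideles} the restriction map $\bigoplus_{v\nmid\infty}U_v^D\to\Hom(\OF^\times,\bq/\bz)$ has cokernel of some finite exponent $n$, so its image contains the reduction of $-\lambda=n(-\lambda/n)$. Moreover, every character of $J$ extends to $C^1/U_\infty$, and a character of $C^1/U_\infty$ has finite order if and only if its $\lambda$ is zero. We obtain an exact sequence of complexes
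$$0\to N_{tor}\to N'\to\Hom(\OF^\times,\bq)[-2]\to0,$$
and hence an exact triangle
$$\Hom(\OF^\times,\bq)[-3]\xrightarrow{\ \partial\ }\RG(\Xb_{et},\bz)\xrightarrow{\ \iota\ }\tau_{\leq3}\RG(\Xb_W,\bz).$$
Up to sign, $H^3(\partial)$ sends $\lambda$ to the class of any $(\chi_v)$ satisfying \eqref{hecke}. Lemma \ref{ideles} then gives $\langle H^3(\partial)(\lambda),u\rangle=\pm\lambda(u)$, so $\partial=\pm\alpha_\X$ by \eqref{formula}. Thus $\iota$ exhibits its target as a cone of $\alpha_\X$, and Lemma \ref{universal} gives the uniqueness.
\end{proof}

\section{Cohomology with compact support}\label{compact}

Since the group $\br$ is contractible, the map $\RG(\X_\infty,\bz)\to\RG(\X_{\infty,W},\bz)$ is an isomorphism \cite{FM12}. Both complexes are perfect because $\X_\infty$ is a finite CW complex.

\begin{prop}\label{infinity}
There is a unique morphism $i_\infty^*:\RG_W(\Xb,\bz)\to\RG(\X_{\infty,W},\bz)$ for which the square in Theorem \ref{main}\,(3) commutes.
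\end{prop}

\begin{proof}
We may assume that $\X$ is flat over $\bz$, since otherwise $\X_\infty$ is empty. By Lemma \ref{universal} it suffices to show that $V^i(u_\infty^*)=0$ for $i\geq2$.

The pull-back $\RG(\X_\infty,\bz)\to\RG(\X(\bc),\bz)$ followed by the transfer is multiplication by $2$, so it is injective on $V^i$. By \eqref{square}, its composite with $u_\infty^*$ factors through $\RG(Y_{et},\bz)$, where $Y=\X\otimes\overline\bq$. The image of $V^i(\X)$ in $V^i(\RG(Y_{et},\bz))$ is fixed by $G_\bq$. It is therefore enough to prove that the latter group has no nonzero fixed element.

The group $H^{i-1}(Y_{et},\bz)$ is zero for $i=2$. For $i>2$ it is $H^{i-2}(\X(\bc),\bq/\bz)$, the sum of a divisible group and a finite group. So \eqref{uct} gives a $G_\bq$-equivariant injection
\begin{align*}
V^i(\RG(Y_{et},\bz))&=\Hom(\bq,H^{i-1}(Y_{et},\bq/\bz))\\
&\subseteq\prod_l\Hom(\bq,H^{i-1}(Y_{et},\bq_l/\bz_l))=\prod_lH^{i-1}(Y_{et},\bq_l).
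\end{align*}
Given $l$, choose a prime $p\neq l$ over which $\X$ is smooth. By smooth and proper base change and (W), a Frobenius element at $p$ fixes no nonzero vector of $H^{i-1}(Y_{et},\bq_l)$.
\end{proof}

\begin{defn}\label{def-Wc}
The complex $\RG_{W,c}(\X,\bz)$ is defined, up to isomorphism, by an exact triangle
$$\RG_{W,c}(\X,\bz)\longrightarrow\RG_W(\Xb,\bz)\xrightarrow{\ i_\infty^*\ }\RG(\X_{\infty,W},\bz).$$
\end{defn}

The second term is perfect by Proposition \ref{perfect}, and so is the third. Hence $\RG_{W,c}(\X,\bz)$ is perfect, which completes the proof of Theorem \ref{main}.

\end{document}
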